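\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qdr}{\CP_1\times\CP_1}
\newcommand{\ms}{\mathscr}
\newcommand{\inv}{^{-1}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\lmd}{\lambda}
\numberwithin{equation}{section}

\begin{document}
\title{Segre surfaces of higher genus and minitwistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a Segre surface of genus $g$ we mean a non-degenerate rational surface of degree $2g+2$ and sectional genus $g$ in $\CP_{g+3}$. Every minimal minitwistor space with genus $g$ is such a surface, and Honda proved the converse for $g=1$. We show that the converse fails for every $g\ge2$, and we determine all minimal minitwistor spaces with genus two and three, singular ones included. In genus two exactly three Segre surfaces have to be removed. In arbitrary genus we give necessary and sufficient conditions for the surfaces with hyperelliptic hyperplane sections, and for those with infinitely many projective automorphisms. For the latter the question is equivalent to the Hurwitz existence problem for rational functions.
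\end{abstract}

\maketitle

\section{Introduction}
The quadrics in $\CP_3$ and the Segre quartic surfaces in $\CP_4$ are the first two members of a series. Its general member consists of the rational surfaces of degree $2g+2$ in $\CP_{g+3}$ whose hyperplane sections have genus $g$. We call these Segre surfaces of genus $g$. They are normal, and in general singular.

The same series appears in Einstein-Weyl geometry. Hitchin \cite{Hi82} showed that smooth rational curves of self-intersection two on a complex surface are parameterized by an Einstein-Weyl 3-fold. Honda and Nakata \cite{HN11} extended this to rational curves with $g$ nodes and self-intersection $2g+2$. Such curves are called minitwistor lines, and a compact surface carrying one is a minitwistor space with genus $g$. The minimal ones are Segre surfaces of genus $g$, on which the minitwistor lines are hyperplane sections. So to classify them is to decide which Segre surfaces have such a section. For $g=0$ all of them do. The main theorem of Honda's paper \cite{Ho22} says that this is still true for $g=1$: minimal minitwistor spaces with genus one and Segre quartic surfaces are the same objects.

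For $g\ge2$ there are many examples. Some in each genus are given in \cite{HN11}, and others come from ALE spaces \cite{Hi24,Ho26}. There are also existence theorems for nodal curves on blowups of the plane at generic points \cite{GLS}. These results do not decide whether a given surface is a minitwistor space, and as far as we know this had not been settled for any $g\ge2$.

In this article we settle it for $g=2$ and $g=3$, with no assumption on genericity or singularities. The minimal minitwistor spaces with genus two are the Segre surfaces of genus two with exactly three exceptions (Theorem \ref{thm:g2}). In genus three the exceptions are the surfaces with a pencil of conics containing at least three double lines, and exactly two further surfaces (Theorem \ref{thm:g3}).

Most of our arguments work in any genus. In Section \ref{s:rul} we attach to each pencil of rational curves on a Segre surface a collection of partitions, called its branch datum. On a minitwistor space this datum is realized by a rational function. We prove the converse when the pencil consists of the orbits of a group (Theorem \ref{thm:sym}). We also prove it when the function is indecomposable and has one, two or three further ramification points (Theorem \ref{thm:move}). In Section \ref{s:hyp} we deduce a necessary and sufficient condition for all Segre surfaces with hyperelliptic hyperplane sections (Theorem \ref{thm:hyp}). Section \ref{s:low} contains the classifications in genus two and three.

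In Section \ref{s:ex} we show that the statement of Honda's theorem fails for every $g\ge2$, and fails even among smooth surfaces for every $g\ge19$ (Proposition \ref{prop:ex}). Moreover, every instance of the Hurwitz existence problem for rational functions is the question whether an explicit Segre surface is a minitwistor space (Theorem \ref{thm:hur}). We do not obtain a full classification for $g\ge4$. One that covered all $g$ would solve that problem, which is open in general (see \cite{EKS,Pe}).

\section{Minitwistor spaces and Segre surfaces of arbitrary genus}\label{s:mts}
We first recall the terminology of \cite{HN11,Ho22}. A {\em minitwistor line} with $g$ nodes on a normal compact surface $S$ is an irreducible rational curve $C\subset S_{\reg}$ with $C^2=2g+2$, whose singularities are exactly $g$ nodes. If one exists, $S$ is a {\em minitwistor space with genus $g$}. It is {\em minimal} if $|C|$ is very ample.

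\begin{definition}
A {\em Segre surface of genus $g$} is an irreducible non-degenerate rational surface $S\subset\CP_{g+3}$ of degree $2g+2$ whose generic hyperplane section has geometric genus $g$.
\end{definition}

By \cite[Propositions 2.6 and 2.8]{HN11} and \cite[Proposition 2.2]{Ho22}, a minimal minitwistor space with genus $g$ is embedded by $|C|$ as a Segre surface of genus $g$. When we say that a Segre surface is a minitwistor space, we always mean that some {\em hyperplane section} is a minitwistor line. It is then minimal, by the following lemma.

\begin{lemma}\label{lemma:XL}
Let $X$ be a smooth projective rational surface with canonical class $K$, and $L$ a base point free line bundle with $L^2>0$ and $K\cdot L=-4$. Write $L^2=2g+2$. Then $h^0(L)=g+4$, and $|L|$ maps $X$ birationally onto a normal Segre surface of genus $g$. Every Segre surface is obtained in this way.
\end{lemma}

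\begin{proof}
A generic $C\in|L|$ is smooth and connected, of genus $g$ by adjunction. We have $H^1(\ms O_X)=0$, and $H^1(nL|_C)=0$ for $n>0$. By induction $H^1(nL)=0$ for all $n\ge0$. Hence $h^0(L)=g+4$, and the quotient of $R=\bigoplus_nH^0(nL)$ by the equation of $C$ is $\bigoplus_nH^0(nL|_C)$. The last ring is generated in degree one because $\deg L|_C\ge2g+1$ (Castelnuovo's theorem, see \cite{Mu}). So $R$ is generated in degree one, and the image of $X$ is ${\rm Proj}\,R$. This is normal and birational to $X$.

Conversely, let $X$ be a resolution of a Segre surface and $L$ the pullback of the hyperplane class. Then $K\cdot L=-4$ by adjunction. As $h^0(L)=g+4$, the hyperplanes cut out the complete system $|L|$.
\end{proof}

From now on $S$ is a Segre surface of genus $g$, $X\to S$ is a resolution, and $K$ and $L$ are as above.

A non-constant morphism $u:\CP_1\to X$ is {\em free} if $u^*T_X$ is globally generated, and {\em very free} if $u^*T_X$ is ample. Its anti-canonical degree is then at least two or three respectively. The {\em class} of $u$ is that of the cycle $u_*[\CP_1]$. We use the following standard facts \cite[II.1, II.3, II.7]{Ko}.
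\begin{itemize}
\item[(F1)] The space of morphisms has dimension at least $2+\deg u^*T_X$ at $u$. If $u$ is free, the space is smooth of this dimension, and the deformations of $u$ sweep out an open subset of $X$.
\item[(F2)] A family of morphisms which sweeps out an open subset has a free member. In an irreducible family of integral rational curves of dimension at least two, two generic points lie on a member, and the normalization of a generic member is very free.
\item[(F3)] Two free rational curves glued at a common point can be smoothed to a morphism from $\CP_1$.
\end{itemize}
The next lemma is a version of a well-known argument (cf.\ \cite{AC}).

\begin{lemma}\label{lemma:free}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $S$ is a minitwistor space.
\item[(b)] There is a free morphism $\CP_1\to X$ of class $L$.
\item[(c)] The system $|L|$ contains an integral rational curve.
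\end{itemize}
If they hold and $D\subset X$ is a reduced curve, some minitwistor line meets $D$ only at smooth points of $D$, with every branch transversal to $D$.
\end{lemma}

\begin{proof}
An immersion $u$ of class $L$ has normal bundle $\ms O(2)$, so that
\begin{equation}\label{bal}
u^*T_X\simeq\ms O(2)\oplus\ms O(2).
\end{equation}
Thus (a) implies (b).

Let $u$ be as in (b), of degree $m$ onto its image $C'$. If $m=1$ we have (c), so let $m>1$. The normalization of $C'$ is free, hence $4/m=-K\cdot C'\ge2$ and $m=2$. Deform $C'$ to another free curve $C''$. The two curves meet since $(C')^2>0$. A smoothing of $C'+C''$ has an image cycle in $|L|$ which is irreducible, and which is reduced because $C'+C''$ is. This gives (c).

Assume (c). Integrality is an open condition in $|L|$. So by (F1) the curve moves in a family of integral rational curves of dimension at least three, and by (F2) we may suppose that its normalization $u$ is very free. Sections of $u^*T_X$ then have arbitrary 1-jets at any point. Hence the vanishing of $du$ at a given point is a condition of codimension two, and after a deformation $u$ is an immersion.

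Let $M$ be a small neighborhood of $u$ in the space of morphisms. It is a 6-dimensional manifold. By \eqref{bal}, evaluation at $k\le3$ distinct points is a submersion $M\to X^k$. So the quadruples $(v,x_1,x_2,x_3)$ with $v\in M$, distinct $x_i$ and $v(x_1)=v(x_2)=v(x_3)$ form a set of dimension at most five, and a generic $v$ has no triple point. By Sard's theorem and the cases $k=2,1$, a generic $v$ has transversal double points, misses ${\rm Sing}\,D$ and is transversal to $D$. Its image is a nodal rational curve in $|L|$, which has $g$ nodes by adjunction. It is disjoint from the curves contracted by $X\to S$, since these have $L$-degree zero. Hence it is a minitwistor line.
\end{proof}

\section{Study on rulings of Segre surfaces}\label{s:rul}
\subsection{The branch datum and marked coverings}
A {\em ruling} of $S$ is a morphism $\pi:X\to\CP_1$ from some resolution, whose generic fiber $F$ is a smooth rational curve. Its {\em degree} is $d=L\cdot F$. We write $t$ for a coordinate on the base, and $a_1,\dots,a_n$ for the points with singular fibers. Write $\pi^*a_i=\sum m_EE$. Let $\mu_i$ be the partition of $d$ in which each component $E$ contributes $L\cdot E$ parts equal to $m_E$.

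\begin{definition}
The collection $(\mu_1,\dots,\mu_n)$ is the {\em branch datum} of $\pi$. It is {\em realized} by a rational function $f:\CP_1\to\CP_1$ of degree $d$ if, for each $i$, the ramification indices of $f$ over $a_i$ are the parts of $\mu_i$. Writing $\ell(\mu)$ for the number of parts of $\mu$, we put
$$
b=2d-2-\sum_{i=1}^n\big(d-\ell(\mu_i)\big).
$$
\end{definition}

By the Riemann-Hurwitz formula, $b$ is the total ramification of $f$ away from the fibers over the $a_i$. In particular a realizable datum has $b\ge0$. By Riemann's existence theorem, realizability depends only on the partitions.

Suppose that $f$ realizes the datum. Let $Z$ be the minimal resolution of the normalized fiber product of $\pi$ and $f$, and $\rho:Z\to X$ the projection. The surface $Z$ is ruled over the source of $f$, with fibers $Z_x$. Take $x\in f\inv(a_i)$ with ramification index $m$, and a component $E\subset\pi\inv(a_i)$ with $m_E=m$. Near a point of $E$ lying on no other component we can write $t-a_i=w^m$. There the fiber product is $z^m=w^m$, and its normalization consists of $m$ copies of the neighborhood. So any component of $Z_x$ which is mapped onto $E$ has multiplicity one, and $\rho$ is unramified at its generic point.

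A {\em marked covering} consists of $f$ and, for each $x$ over each $a_i$, a choice of such a component $E_x$ and of a component $G_x\subset Z_x$ mapped onto it. We require that each $E$ is chosen exactly $L\cdot E$ times. Every $f$ realizing the datum has a finite non-zero number of markings. A prototype of these choices is the distribution of roots in Hitchin's construction of twistor lines in \cite{Hi79}.

Since $K_Z\cdot Z_x=-2$ and $G_x$ has multiplicity one, the fiber $Z_x$ contains a $(-1)$-curve other than $G_x$ if it is reducible. So we can successively contract all components other than the $G_x$. This gives a birational morphism $\beta:Z\to P$ onto a Hirzebruch surface. We write $-e$ for the least self-intersection number of a section of $P$.

\begin{lemma}\label{lemma:sigma}
There is a unique class $\sigma$ on $P$ which has degree one on the fibers and satisfies $\rho_*\beta^*\sigma=L$. It has the following properties.
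\begin{itemize}
\item[(i)] $\sigma^2=2-b$. In particular $e\equiv b\pmod2$.
\item[(ii)] $\sigma$ is nef if and only if $e\le2-b$.
\item[(iii)] If a section $\gamma\subset P$ with $\gamma^2=-e$ is the pullback of a section $\Gamma$ of $\pi$, then $\sigma$ is nef.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_P$ be the fiber class of $P$, and $\sigma_0$ any class with $\sigma_0\cdot F_P=1$. From the definition of a marking, $\beta_*\rho^*E=(L\cdot E)F_P$ for every component $E$ of a fiber of $\pi$. So $\rho_*\beta^*\sigma_0-L$ is orthogonal to all these components, and is therefore an integral multiple of $F$. As $\rho_*\beta^*F_P=F$, this proves the first assertion.

Pushing forward the ramification formula for $\rho$, we get $K_P=\beta_*\rho^*K+bF_P$. Hence $-2-\sigma^2=K_P\cdot\sigma=-4+b$, which is (i). If $\gamma$ is a section with $\gamma^2=-e$, then $\sigma$ is nef exactly when $\sigma\cdot\gamma=(\sigma^2-e)/2$ is non-negative. This gives (ii). In (iii) we have $\gamma=\beta_*\rho^*\Gamma$, so $\sigma\cdot\gamma=L\cdot\Gamma\ge0$.
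\end{proof}

\begin{proposition}\label{prop:crit}
Let $\pi$ be a ruling of a Segre surface $S$.
\begin{itemize}
\item[(i)] If $S$ is a minitwistor space, the branch datum is realizable. If moreover $b\le2$, then $\sigma$ is nef for some marked covering.
\item[(ii)] If $\sigma$ is nef for some marked covering, then $S$ is a minitwistor space.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), apply Lemma \ref{lemma:free} to the union $D$ of the reduced singular fibers, and let $u$ be the normalization of the resulting minitwistor line. Then $f=\pi\circ u$ realizes the datum. The map $(u,{\rm id})$ lifts to a section $\Sigma$ of $Z$. For $x\in u\inv(E)$ it meets a single component $G_x$ of $Z_x$, and $G_x$ is mapped onto $E$. These components form a marking. As $\Sigma$ is disjoint from the curves contracted by $\beta$, the section $\beta(\Sigma)$ has class $\sigma$. If $b\le2$ its self-intersection number is non-negative, so $\sigma$ is nef.

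For (ii), the nef class $\sigma$ is base point free, and a generic member is a section which misses the finitely many points blown up by $\beta$. These sections give morphisms $\CP_1\to X$ of class $L$ which sweep out an open subset. Now use (F2) and Lemma \ref{lemma:free}.
\end{proof}

\subsection{Two existence theorems}
If $S$ has infinitely many projective automorphisms, it is preserved by an algebraic subgroup $G$ of ${\rm PGL}_{g+4}(\CC)$ isomorphic to $\CC^*$ or $\CC$. The closures of the generic orbits form a pencil, whose base is rational since $S$ is. Blowing up its base points on the minimal resolution, we obtain a ruling $\pi:X\to\CP_1$ such that $G$ acts on $X$ and preserves each fiber.

\begin{theorem}\label{thm:sym}
A Segre surface with such an action is a minitwistor space if and only if the branch datum of its ruling by orbits is realizable.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:crit}, it is enough to show that $\sigma$ is nef for any marked covering. The connected group $G$ acts on $Z$ and on $P$, preserving each fiber. Some section $\gamma\subset P$ with $\gamma^2=-e$ is invariant. Indeed, for $e>0$ there is only one such section, and for $e=0$ they form a projective line on which $G$ has a fixed point. This $\gamma$ is fixed pointwise, and hence so is its image $\Gamma\subset X$.

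On a generic fiber of $\pi$ the group $\CC$ has one fixed point, while $\CC^*$ has two, which are distinguished by the sign of the weight. In both cases $\Gamma$ is a section, and Lemma \ref{lemma:sigma} (iii) applies.
\end{proof}

A rational function is {\em indecomposable} if it is not a composition of two rational functions of degree greater than one. Equivalently, its monodromy group is primitive.

\begin{theorem}\label{thm:move}
Suppose that a Segre surface $S$ has a ruling with $1\le b\le3$, whose branch datum is realized by an indecomposable rational function. Then $S$ is a minitwistor space.
\end{theorem}

\begin{proof}
Write the monodromy around each critical value other than the $a_i$ as a shortest product of transpositions, and give each transposition its own critical value. The genus is unchanged and the monodromy group can only grow. So we may suppose that the indecomposable function has $b$ critical values besides the $a_i$, each with a single simple critical point.

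Let one of these values, $s$, move in a small disc $\Delta$, keeping the others fixed. We obtain a holomorphic family of indecomposable coverings $f_s$, which is a product away from $\Delta$. Choose a marking which is constant in this product. The surfaces $P_s$ then form a holomorphic family $\ms P\to\Delta$ with a meromorphic map $\ms P\dashrightarrow X$. By semicontinuity, after replacing $\Delta$ with a smaller disc inside it, $e$ is constant.

If $\sigma$ is nef we are done, so assume $e>2-b$. Since $e\equiv b\pmod 2$ and $b\le3$, we have $e\ge1$. The negative sections $\gamma_s\subset P_s$ are unique, and by Grauert's theorem they form a smooth surface $\ms G\subset\ms P$.

Let $x_s$ be the moving critical point. Away from the fibers over the $x_s$, the family $\ms P$ is locally a product, compatibly with the map to $X$. This defines a vector field $\xi$ lifting $\partial/\partial s$, along which the map to $X$ is constant. Near the fiber over $x_s$, take coordinates $(z,y,s)$ on $\ms P$ and $(t,y)$ on $X$ with $t=z^2+s$. Then
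$$
\xi=\frac{\partial}{\partial s}-\frac1{2z}\frac{\partial}{\partial z}.
$$
So the component of $\xi$ normal to $\ms G$ restricts to a section of $N_{\gamma_s/P_s}\simeq\ms O(-e)$ with at most one simple pole. We regard it as an element $\theta_s\in H^0(\ms O(1-e))$.

Suppose $\theta_s=0$ for all $s$. Then $\xi$ is tangent to $\ms G$, so all $\gamma_s$ have the same image $\Gamma\subset X$. Each $f_s$ factors through the normalization of $\Gamma$. The first factor cannot have degree one, because the critical values of $f_s$ vary. By indecomposability $\Gamma$ is a section of $\pi$. Then $\sigma$ is nef by Lemma \ref{lemma:sigma} (iii), contrary to our assumption.

Hence $\theta_s\neq0$ for generic $s$. This forces $e=1$, and $\theta_s$ has no zero. From $e>2-b$ and parity we get $b=3$. Thus $\sigma^2=-1$, and $\gamma_s$ has class $\sigma$. The points of $P_s$ blown up by $\beta$ trace out finitely many integral curves of $\xi$. These are transversal to $\ms G$ since $\theta_s$ has no zero. So a generic $\gamma_s$ misses them, and defines a morphism $\CP_1\to X$ of class $L$. As $\theta_s\ne0$, these morphisms sweep out an open subset. We conclude by (F2) and Lemma \ref{lemma:free}.
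\end{proof}

The theorem is false for $b=0$ and for $b=4$; see Proposition \ref{prop:T} and Remark \ref{rmk:b4}.

\section{Minitwistor spaces with hyperelliptic hyperplane sections}\label{s:hyp}
\subsection{The pencil of conics}
In this section and the next, $g\ge2$ and $X$ is the minimal resolution. We put $A=K+L$, and call $S$ {\em hyperelliptic} if a generic hyperplane section is. The following lemma goes back to Castelnuovo \cite{Ca}.

\begin{lemma}\label{lemma:adj}
The class $A$ is nef, and $H^0(A)\simeq H^0(K_C)$ by restriction for any smooth $C\in|L|$. The surface $S$ is hyperelliptic if and only if $X$ has a ruling of degree two. In that case $A=(g-1)F$, so the ruling is unique.
\end{lemma}

\begin{proof}
The isomorphism follows from $H^0(K)=H^1(K)=0$. In particular $A$ is effective. So an integral curve $E$ with $A\cdot E<0$ would have $E^2<0$ and $K\cdot E<-L\cdot E\le0$. It would be a $(-1)$-curve with $L\cdot E=0$, contradicting minimality.

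Let $S$ be hyperelliptic, and $\psi$ the rational map given by $|A|$. If $\psi$ were generically finite, a generic $C$ through a generic point $p$ would miss the other points of $\psi\inv(\psi(p))$. Then the canonical map $\psi|_C$ would be birational, which is false. So $\psi$ factors through a linear pencil with irreducible generic member $F$. Since $\psi|_C$ has degree two and $C$ is not rational, $L\cdot F=2$. The Hodge index theorem gives $(2g+2)F^2\le4$, so $F^2=0$ and the pencil has no base point. As $F$ is birational to a conic, the pencil is a ruling of degree two. The converse is clear.

For such a ruling $A\cdot F=0$. Being nef, $A$ is orthogonal to all components of fibers and is a multiple of $F$. From $A\cdot L=2g-2$ we obtain $A=(g-1)F$.
\end{proof}

Let $S$ be hyperelliptic. A component $E$ of a singular fiber has $L\cdot E=-K\cdot E=E^2+2$. So it is either a $(-1)$-curve mapped to a line, or a $(-2)$-curve mapped to a singular point. Hence the fiber is obtained from a smooth one by blowups which are never centered on a $(-2)$-curve. This leaves two types, each with a {\em weight} $\nu$.
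\begin{itemize}
\item A {\em pair of lines} of weight $\nu\ge1$ is a reduced chain of $\nu+1$ curves with self-intersection numbers $-1,-2,\dots,-2,-1$.
\item A {\em double line} of weight $\nu\ge0$ is obtained from the chain $-2,-1,-2$, with multiplicities $1,2,1$, by $\nu$ blowups. Each is centered at a point of the current $(-1)$-curve lying on no other component.
\end{itemize}
Their partitions are $(1,1)$ and $(2)$. Let $r$ be the number of double lines, so that $b=2-r$. From $K=(g-1)F-L$ we get $K^2=6-2g$. Counting blowups, we obtain
\begin{equation}\label{wt}
2r+\sum\nu=2g+2,
\end{equation}
where the sum is over all singular fibers.

Suppose $r=2$, and place the double lines over $t=0,\infty$. Up to isomorphism the only realization of the datum is $t=z^2$. The surface $Z$ is the double cover of $X$ branched along the four reduced components of these two fibers. Their preimages are disjoint $(-1)$-curves. Contracting them, we obtain a ruled surface $Y$ with an involution $\iota$.

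Over a pair of lines of weight $\nu$, the surface $Y$ has two fibers exchanged by $\iota$, each a chain of $\nu+1$ curves. Over a double line of weight $\nu$ it has one fiber. This is a chain of $2\nu+1$ curves reversed by $\iota$, because each of the $\nu$ blowups lifts to two. A marking is a choice of one end in every reducible chain, such that no two chosen ends are exchanged by $\iota$. So there are two choices for each fiber of $X$ of positive weight. If $k$ is the number of these fibers, we obtain $2^k$ markings $\epsilon$. The Hirzebruch surface $P_\epsilon$ is obtained from $Y$ by contracting everything in the chains except the chosen ends. We write $e_\epsilon$ for its invariant, which is even.

\begin{theorem}\label{thm:hyp}
Let $S$ be a hyperelliptic Segre surface of genus $g\ge2$ whose pencil of conics has $r$ double lines.
\begin{itemize}
\item[(i)] If $r\le1$, then $S$ is a minitwistor space.
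\item[(ii)] If $r\ge3$, then $S$ is not a minitwistor space.
\item[(iii)] If $r=2$, then $S$ is a minitwistor space if and only if $e_\epsilon\le2$ for at least one of the $2^k$ markings. This is always the case when all weights are at most three.
\end{itemize}
\end{theorem}

\begin{proof}
If $r\le1$, then $b\in\{1,2\}$ and the datum is realized by a double covering, so Theorem \ref{thm:move} applies. If $r\ge3$, then $b<0$. So (ii) and the first assertion of (iii) follow from Proposition \ref{prop:crit} and Lemma \ref{lemma:sigma}.

Suppose that $r=2$ and $e_\epsilon\ge4$ for all $\epsilon$. Let $\gamma_\epsilon$ be the negative section of $P_\epsilon$, regarded as a section of $Y$. It is not $\iota$-invariant, by Lemma \ref{lemma:sigma} (iii). Since $\iota(\gamma_\epsilon)=\gamma_{\iota(\epsilon)}$, the sections $\gamma_\epsilon$ are not all equal. So there are markings $\epsilon,\epsilon'$ which differ at a single fiber of $X$, of weight $\nu$ say, with $\gamma_\epsilon\neq\gamma_{\epsilon'}$.

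Moving the uncontracted component one step along a chain is an elementary transformation. It changes the self-intersection number of any section by $\pm1$. We pass from $P_\epsilon$ to $P_{\epsilon'}$ in $2\nu$ such steps. The self-intersection number of $\gamma_\epsilon$ is $-e_\epsilon$ in $P_\epsilon$. It is at least $e_{\epsilon'}$ in $P_{\epsilon'}$, where $\gamma_\epsilon$ is not the negative section. Hence
\begin{equation}\label{dist}
2\nu\ge e_\epsilon+e_{\epsilon'}\ge8,
\end{equation}
and some weight is at least four.
\end{proof}

\subsection{Exceptional surfaces with two double lines}
Let $\iota(z,y)=(-z,-y)$ on $\qdr$, let $\gamma=\{y=1\}$, and fix $\alpha\in\{0,1\}$. Blow up $2g-2$ times, each time at the point of the strict transform of $\gamma$ over $(\alpha,1)$. Blow up the $\iota$-images of these centers as well, and call the result $Y$. Let $X$ be the minimal resolution of the four nodes of $Y/\iota$, ruled by $t=z^2$. The image $\Gamma\subset X$ of $\gamma$ is a smooth rational curve with $\Gamma^2=2-2g$ and $\Gamma\cdot F=2$. Put $L=\Gamma+gF$.

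\begin{proposition}\label{prop:T}
The system $|L|$ maps $X$ onto a hyperelliptic Segre surface $T_{g,\alpha}$ of genus $g$ with $r=2$. The surfaces $T_{g,0}$ and $T_{g,1}$ are not projectively equivalent, and for $g\ge3$ neither is a minitwistor space.
\end{proposition}

\begin{proof}
We have $L\cdot\Gamma=L\cdot F=2$, $L^2=2g+2$ and $K\cdot L=-4$. Since $H^1(\ms O_X(gF))=0$, every section of $L|_\Gamma\simeq\ms O(2)$ extends to $X$. So $L$ is base point free and Lemma \ref{lemma:XL} applies. The class $L$ is positive on all horizontal curves, and every $(-1)$-curve in a fiber meets $\Gamma$. So $X$ is the minimal resolution of its image.

The fibers over $0$ and $\infty$ are double lines. The only fiber of positive weight lies over $t=\alpha$, and is a double line or a pair of lines according as $\alpha=0$ or $1$. This distinguishes the two surfaces. There are two markings, exchanged by $\iota$. One of them keeps the components met by $\gamma$, so $e=2g-2$ for both. Now apply Theorem \ref{thm:hyp} (iii).
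\end{proof}

Concretely, $T_{g,\alpha}$ is the image of $\qdr$ under the system of $\iota$-invariant polynomials $p(z,y)$ of bidegree at most $(2g,2)$ for which $(z-\alpha)^{2g-2}$ divides $p(z,1)$.

\section{Minitwistor spaces with genus two and three}\label{s:low}
\subsection{The case of genus two}
Take three points $(a_i,y_i)\in\CC^2\subset\qdr$ with distinct $a_i$, and let $k\in\{1,2,3\}$ be the number of distinct $y_i$. Up to automorphisms of the two factors, the configuration depends only on $k$. Put $h(t)=\prod_i(t-a_i)$, and let $S_k\subset\CP_5$ be the image of $\qdr$ under the six polynomials
$$
h(t),\quad h(t)y,\quad h(t)y^2,\quad \frac{h(t)}{t-a_i}(y-y_i)^2\quad(i=1,2,3).
$$
As sections of $\ms O(3,2)$, they have the three points as their base locus, with ideals $(t-a_i,(y-y_i)^2)$. We resolve it by blowing up each point and then the node of the new fiber. This gives a surface $X$ with a base point free class $L=-K+F$ satisfying $L^2=6$ and $K\cdot L=-4$. Every $(-1)$-curve has positive $L$-degree. So $S_k$ is a Segre surface of genus two with minimal resolution $X$, and it has three double lines.

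A section of $\qdr$ is transversal to the fibers, so its self-intersection number drops by one for each of the three points on it. The least self-intersection number of a section of $X$ is therefore $k-4$. Hence $S_1,S_2,S_3$ are projectively distinct.

\begin{theorem}\label{thm:g2}
Up to projective equivalence, the minimal minitwistor spaces with genus two are exactly the Segre surfaces of genus two other than $S_1$, $S_2$ and $S_3$.
\end{theorem}

\begin{proof}
Any Segre surface $S$ of genus two is hyperelliptic. By \eqref{wt} we have $r\le3$, and the weights sum to two if $r=2$. So by Theorem \ref{thm:hyp}, $S$ fails to be a minitwistor space exactly when $r=3$. It remains to see that $S$ is then one of the $S_k$.

By \eqref{wt}, the singular fibers are just three chains $-2,-1,-2$. Take a section $\Gamma$ with $\Gamma^2\le0$, for instance the strict transform of a minimal section of a relatively minimal model. Since $L=-K+F$, we have $0\le L\cdot\Gamma=\Gamma^2+3$. The section meets one end of each chain. Contracting the chain onto this end leaves $\Gamma^2$ unchanged, and contracting it onto the other end raises $\Gamma^2$ by one. So we can contract $X$ to a Hirzebruch surface in which $\Gamma^2=0$, namely to $\qdr$. This exhibits $(X,L)$ as one of the pairs constructed above.
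\end{proof}

\subsection{The case of genus three}
For non-hyperelliptic surfaces we use an osculating hyperplane at a very general point. On del Pezzo surfaces of degree two, the resulting curve is the one in Manin's proof of unirationality \cite{Ma}.

\begin{proposition}\label{prop:osc}
Every non-hyperelliptic Segre surface of genus three is a minitwistor space.
\end{proposition}

\begin{proof}
We have $L^2=8$, $A\cdot L=4$ and $h^0(A)=3$. As $X$ is rational, $h^0(K+\Gamma)=p_a(\Gamma)$ for any integral curve $\Gamma$. The moving part of a pencil on $X$ defines a non-constant map from a generic $C\in|L|$ to $\CP_1$, and this map has degree at least three. Hence, for any divisor $D$,
\begin{equation}\label{gon}
h^0(D)\ge2\quad\Longrightarrow\quad L\cdot D\ge3.
\end{equation}

There are only countably many integral curves with $h^0=1$. By (F2), the integral rational curves of anti-canonical degree at most two form countably many families of dimension at most one. So we can choose a point $q\in X$ which lies on no curve of the first kind, and is not a singular point of any curve of the second kind.

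Since $h^0(L)=7$, some $D\in|L|$ has multiplicity at least three at $q$. As $L\cdot D<9$, it has a component $\Gamma$ whose multiplicity $m$ at $q$ satisfies $L\cdot\Gamma<3m$. Then $m>0$ since $L$ is nef, and $m\neq1$ by \eqref{gon} and the choice of $q$.

Suppose $m=2$. Then $L\cdot(K+\Gamma)\le1$, so $p_a(\Gamma)\le1$ by \eqref{gon}. Thus $\Gamma$ is rational with $p_a(\Gamma)=1$, and $\Gamma^2=-K\cdot\Gamma\ge3$ by the choice of $q$. The Hodge index theorem gives $8\Gamma^2\le(L\cdot\Gamma)^2\le25$. Hence $\Gamma^2=3$, $L\cdot\Gamma=5$ and $A\cdot\Gamma=2$. The same theorem now gives $3A^2\le4$. Therefore
$$
A\cdot(K+\Gamma)=(A^2-4)+2<0.
$$
This is impossible, because $A$ is nef and $K+\Gamma$ is effective.

So $m\ge3$. Put $B=D-\Gamma$. Then
$$
3=h^0(A)\ge h^0(A-B)=p_a(\Gamma)\ge m(m-1)/2\ge3.
$$
Hence $\Gamma$ is rational with $p_a(\Gamma)=3$, and $B$ is contained in the fixed part of $|A|$. By Lemma \ref{lemma:adj}, $|A|$ has no base point on a smooth member of $|L|$, so $L\cdot B=0$. Adjunction for $\Gamma$ reads
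$$
4=(A-B)\cdot(L-B)=4-A\cdot B+B^2.
$$
Thus $B^2=A\cdot B\ge0$, and $B=0$ by the Hodge index theorem. So $D$ is an integral rational curve, and Lemma \ref{lemma:free} applies.
\end{proof}

\begin{theorem}\label{thm:g3}
Up to projective equivalence, the minimal minitwistor spaces with genus three are exactly the Segre surfaces of genus three other than
\begin{itemize}
\item[(i)] the hyperelliptic ones with at least three double lines, and
\item[(ii)] the two surfaces $T_{3,0}$ and $T_{3,1}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:hyp} and Propositions \ref{prop:T} and \ref{prop:osc}, it remains to identify a hyperelliptic $S$ with $r=2$ which is not a minitwistor space. By \eqref{wt} the weights sum to four. So by \eqref{dist} there is a single fiber of positive weight, with $\nu=4$, and the two markings $\epsilon,\epsilon'$ have $e_\epsilon=e_{\epsilon'}=4$. Moreover, the self-intersection number of $\gamma=\gamma_\epsilon$ increases at each of the eight steps from $P_\epsilon$ to $P_{\epsilon'}$.

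If this fiber is a pair of lines, make the four steps in one of the two chains first. Then, for either type of fiber, the surface $P'$ reached after four steps is an $\iota$-equivariant contraction of $Y$. In $P'$ we have $\gamma^2=0$, so $P'=\qdr$. The involution preserves both rulings of $P'$, and $\iota(\gamma)\ne\gamma$. So there is a coordinate $y$ with $\iota(z,y)=(-z,-y)$ and $\gamma=\{y=1\}$.

The morphism $Y\to P'$ consists of four successive blowups over a point $(\alpha,y_0)$, which create the end chosen by $\epsilon$, and of their $\iota$-images. Since $\gamma^2=-4$ in $P_\epsilon$, each of the four centers lies on the strict transform of $\gamma$. Rescaling or inverting $z$, we may suppose $\alpha\in\{0,1\}$. Thus $(Y,\iota)$ is the pair used to define $T_{3,\alpha}$. It determines $X$ and $L=-K+2F$, so $S$ is projectively equivalent to $T_{3,\alpha}$.
\end{proof}

\begin{corollary}
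Let $S$ be a Segre surface which has genus two or three, or is hyperelliptic. If $S_{\reg}$ is simply connected, in particular if $S$ is smooth, then $S$ is a minitwistor space.
\end{corollary}

\begin{proof}
Two double lines give a double cover of $X$ branched only along contracted curves, and hence a connected unramified double cover of $S_{\reg}$. So Theorem \ref{thm:hyp} (i) or Proposition \ref{prop:osc} applies.
\end{proof}

\section{Examples in higher genus and concluding remarks}\label{s:ex}
\subsection{Segre surfaces with prescribed branch data}
Fix positive integers $c,d$. On $\qdr$, with coordinates $(t,y)$, choose points $p_i=(a_i,0)$ or $(a_i,\infty)$ with distinct $a_i\in\CC$. Attach to $p_i$ a partition $\lmd_i$ of an integer $|\lmd_i|\le d$. For a partition $\lmd$, let $\lmd(m)$ be the number of its parts which are at least $m$.

Blow up $p_i$, and then repeatedly the intersection of the last exceptional curve with the strict transform of $\{t=a_i\}$. The number of blowups over $p_i$ is to be the largest part of $\lmd_i$. Let $X$ be the resulting surface, ruled by $\pi=t$. Write $E_{im}$ and $\ms E_{im}$ for the strict and total transforms of the $m$-th exceptional curve over $p_i$, and put
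$$
L=\ms O(c,d)-\sum_{i,m}\lmd_i(m)\,\ms E_{im},
$$
where $d$ is the degree in $y$. Then
\begin{equation}\label{num}
-K\cdot L=2c+2d-\sum_i|\lmd_i|,\qquad L^2=2cd-\sum_{i,m}\lmd_i(m)^2.
\end{equation}
The curve $E_{im}$ has multiplicity $m$ in its fiber, and $L\cdot E_{im}$ is the number of parts of $\lmd_i$ equal to $m$. The remaining component of this fiber is reduced and has $L$-degree $d-|\lmd_i|$. So the partition over $a_i$ is $\lmd_i$, completed by parts equal to one. The action of $\CC^*$ on $y$ lifts to $X$, and $\pi$ is its ruling by orbits.

For $p_i=(a_i,0)$, the monomial $(t-a_i)^wy^j$ vanishes to order $mw+j$ along $E_{im}$. Accordingly, let $w_j(\lmd)$ be the least integer $w\ge0$ with $mw+j\ge\lmd(1)+\dots+\lmd(m)$ for all $m$. We have $w_j(\lmd)\le\ell(\lmd)$, and $w_j(\lmd)=0$ for $j\ge|\lmd|$. Decomposing by powers of $y$, we obtain
$$
\pi_*L=\bigoplus_{j=0}^d\ms O(c_j),\qquad
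c_j=c-\sum_{y(p_i)=0}w_j(\lmd_i)-\sum_{y(p_i)=\infty}w_{d-j}(\lmd_i).
$$
Near each fiber $\pi$ is toric, and $L$ is nef on the fiber. So $\pi^*\pi_*L\to L$ is surjective. Hence $L$ is base point free if all $c_j\ge0$. If all $c_j\ge1$, then $L-F$ is also base point free. In that case $L^2\ge d$, and $L$ is positive on all horizontal curves.

\begin{proposition}\label{prop:ex}
For every $g\ge2$ there is a Segre surface of genus $g$ which is not a minitwistor space. For $g=17$ and for every $g\ge19$ there is a smooth one.
\end{proposition}

\begin{proof}
In each case below, \eqref{num} gives $K\cdot L=-4$ and $L^2=2g+2$, and we apply Lemma \ref{lemma:XL} and Proposition \ref{prop:crit} (i).

For the first assertion take $(c,d)=(g+1,2)$. Attach $(2)$ to three points on $y=0$, and $(1)$ to $g-2$ further points on each of $y=0$ and $y=\infty$. Then $(c_j)=(0,g-2,3)$ and $b=-1$.

For the second take $d=4$. The partition $(2,1)$ has $(w_j)=(2,1,1,0,0)$. For $g=17$, take $c=9$, attach $(2,1)$ to four points on $y=0$ and three on $y=\infty$, and attach $(1)$ to one more point on $y=\infty$. Then $(c_j)=(1,5,2,6,2)$ and $b=-1$. For $g=19$, take $c=10$ and attach $(2,1)$ to four points on each of the two lines. Then $(c_j)=(2,6,2,6,2)$ and $b=-2$.

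Adding a point with $(1)$ on each line and raising $c$ by one raises $g$ by three. Adding a point with $(1,1)$ on each line and raising $c$ by two raises $g$ by four. Neither operation changes $b$ or lowers any $c_j$, and in this way we reach every $g\ge19$. In all these examples with $d=4$, every $c_j$ is positive and $L$ is positive on every component of a fiber. So no curve is contracted, and the normal image is isomorphic to $X$.
\end{proof}

\begin{remark}\label{rmk:b4}
Take $c=d=3$, and attach $(3),(3),(2)$ to three points on $y=0$. Then $(c_j)=(0,0,1,3)$, and we obtain a Segre surface of genus four. It is not a minitwistor space, since $b=-1$. But its other ruling, given by $y$, has degree three and reduced fibers. That ruling has $b=4$, and its datum is realized by a generic function of degree three. So Theorem \ref{thm:move} does not extend to $b=4$.
\end{remark}

Let $\mu_1,\dots,\mu_n$ be partitions of $d\ge2$ with $\sum_i(d-\ell(\mu_i))=2d-2$. The Hurwitz existence problem for rational functions asks whether they are the ramification profiles of a map $\CP_1\to\CP_1$. The classical collection $(2,2),(2,2),(3,1)$ shows that the answer can be negative, since a product of two double transpositions on four letters is never a 3-cycle. Theorem \ref{thm:sym} reduces the classification of minitwistor spaces with infinite projective automorphism group to this problem. The reduction can be reversed.

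\begin{theorem}\label{thm:hur}
For any such $\mu_1,\dots,\mu_n$, put $\ell=\sum_i\ell(\mu_i)$ and $c=\ell+1$. Attach the $\mu_i$ to $n$ points on $y=0$, and $(1)$ to $\ell$ points on $y=\infty$. Then $|L|$ maps $X$ onto a Segre surface. It is a minitwistor space if and only if $\mu_1,\dots,\mu_n$ are the ramification profiles of a rational function.
\end{theorem}

\begin{proof}
By assumption $\ell=nd-2d+2$, so $-K\cdot L=2(\ell+1)+2d-nd-\ell=4$. Only the points on $y=0$ contribute to $c_j$ for $j<d$, and only those on $y=\infty$ contribute to $c_d$. In both cases $c_j\ge c-\ell=1$. So the image is a Segre surface by Lemma \ref{lemma:XL}. The branch datum of its ruling by orbits consists of the $\mu_i$ and of partitions $(1,\dots,1)$. Now apply Theorem \ref{thm:sym}.
\end{proof}

\subsection{Concluding remarks}
Our first remark concerns rulings of prime degree. The preprint \cite{SWZ} of Song, Wen and Zhang shows that every collection of partitions of a prime which satisfies the Riemann-Hurwitz condition is realized by a connected branched covering of the sphere. We have not used this above. Applied to a branch datum together with $b$ simple branch points, it makes our criteria numerical. If the orbits in Theorem \ref{thm:sym} have prime degree, the surface is a minitwistor space if and only if $b\ge0$. By Theorem \ref{thm:move}, any Segre surface with a ruling of prime degree and $1\le b\le3$ is a minitwistor space.

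The second remark is a question. Each smooth surface in Proposition \ref{prop:ex} has a ruling with $b<0$. We do not know whether a smooth Segre surface all of whose rulings satisfy $b\ge0$ is always a minitwistor space.

\begin{thebibliography}{HN11}
\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, {\em Footnotes to a paper of Beniamino Segre}, Math. Ann. {\bf 256} (1981), 341--362.
\bibitem[Ca]{Ca} G.~Castelnuovo, {\em Sulle superficie algebriche le cui sezioni piane sono curve iperellittiche}, Rend. Circ. Mat. Palermo {\bf 4} (1890), 73--88.
\bibitem[EKS]{EKS} A.~Edmonds, R.~Kulkarni and R.~Stong, {\em Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. {\bf 282} (1984), 773--790.
\bibitem[GLS]{GLS} G.-M.~Greuel, C.~Lossen and E.~Shustin, {\em Geometry of families of nodal curves on the blown-up projective plane}, Trans. Amer. Math. Soc. {\bf 350} (1998), 251--274.
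\bibitem[Hi79]{Hi79} N.~Hitchin, {\em Polygons and gravitons}, Math. Proc. Cambridge Philos. Soc. {\bf 85} (1979), 465--476.
\bibitem[Hi82]{Hi82} N.~Hitchin, {\em Complex manifolds and Einstein's equations}, Lecture Notes in Math. {\bf 970}, Springer, 1982, 73--99.
\bibitem[Hi24]{Hi24} N.~Hitchin, {\em ALE spaces and nodal curves}, arXiv:2402.04021.
\bibitem[Ho22]{Ho22} N.~Honda, {\em Segre quartic surfaces and minitwistor spaces}, New York J. Math. {\bf 28} (2022), 672--704; arXiv:2009.05242.
\bibitem[Ho26]{Ho26} N.~Honda, {\em Gravitational instantons and hyperbolic space}, arXiv:2609.32243.
\bibitem[HN11]{HN11} N.~Honda and F.~Nakata, {\em Minitwistor spaces, Severi varieties, and Einstein-Weyl structure}, Ann. Global Anal. Geom. {\bf 39} (2011), 293--323.
\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.
\bibitem[Ma]{Ma} Yu.~Manin, {\em Cubic forms}, 2nd ed., North-Holland, 1986.
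\bibitem[Mu]{Mu} D.~Mumford, {\em Varieties defined by quadratic equations}, Questions on algebraic varieties (C.I.M.E., 1969), Cremonese, 1970, 29--100.
\bibitem[Pe]{Pe} C.~Petronio, {\em The Hurwitz existence problem for surface branched covers}, Winter Braids Lect. Notes {\bf 7} (2020), Course II, 1--43.
\bibitem[SWZ]{SWZ} J.~Song, H.~Wen and Z.~Zhang, {\em The Hurwitz existence problem in prime degree}, arXiv:2609.20572.
\end{thebibliography}

\end{document}
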